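# The complete phase diagram for loss of boundary conditions in the fractional Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $s\in(0,1)$ and $p>0$ we determine whether nonnegative solutions of $u_t+(-\Delta)^su=|Du|^p$ keep their zero Dirichlet data. Loss is possible exactly when $p>2s$. If in addition $p\ge s/(1-s)$, every nonzero solution loses the boundary condition instantly, at every boundary point, and never recovers it. For $p>1$ we find the decay rate of the lost trace, which is doubly exponential at the critical exponent. For $2s<p<s/(1-s)$ we prove a half-space Liouville theorem, and deduce a universal blow-up profile and a sharp threshold for the loss.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, $d=\operatorname{dist}(\cdot,\mathbb R^N\setminus\Omega)$, and

$$Lv(x)=(-\Delta)^sv(x)=\frac{C_{N,s}}2\int_{\mathbb R^N}\frac{2v(x)-v(x+y)-v(x-y)}{|y|^{N+2s}}\,dy .$$

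We study

$$u_t+Lu=|Du|^p\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ outside }\Omega,\qquad u(\cdot,0)=u_0. \tag{1.1}$$

Throughout, $u_0\in C(\overline\Omega)$, $u_0\ge0$, $u_0\not\equiv0$, and $u_0=0$ on $\partial\Omega$.

The boundary condition has its usual generalized meaning. A *solution* is a nonnegative $u\in C(\overline\Omega\times[0,\infty))$, extended by zero outside $\overline\Omega$, with $u(\cdot,0)=u_0$. It is a viscosity solution in $\Omega\times(0,\infty)$, and it also satisfies the subsolution inequality at boundary points where $u>0$. At such points the boundary condition is *lost*. For $p>2s$, existence, uniqueness and comparison are due to Barles and Topp [4].

Let $(\lambda_1,\varphi)$ be the first Dirichlet eigenpair of $L$, with $\max\varphi=1$.

### Known results

- For $p\le2s$ the boundary data are attained (Barles, Chasseigne and Imbert [2]).
- For $2s<p<s/(1-s)$, Dávila, Quaas and Topp [8] obtain stationary solutions that attain suitable boundary data.
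- For $1+s<p<s/(1-s)$, Quaas and Rodríguez [12] prove short-time attainment for suitable Hölder data, and loss for large data. This range is empty unless $s>(\sqrt5-1)/2$. They leave open the case $2s<p\le1+s$ and the optimality of the bound $s/(1-s)$.
- For $s>1/2$ and a nonnegative source, Abdellaoui, Peral, Primo and Soria [1] construct solutions in $L^1(0,T;W_0^{1,1})$ when $p<s/(1-s)$. They exclude solutions in $L^p(0,T;W^{1,p}_0)$ when $p>1/(1-s)$, and leave optimality open.

See [5, §2.1] for a recent account of attainment. For the local equation ($s=1$, $p>2$), loss of boundary conditions was analysed by Porretta and Souplet [11]. The half-space Liouville theorem, blow-up profile and threshold property in that case are due to Filippucci, Pucci and Souplet [10].

### Results

**Theorem 1 (phase diagram).** Let $u$ be a solution of (1.1).

**(I)** If $p\le2s$, then $u=0$ on $\partial\Omega\times[0,\infty)$.

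**(II)** If $2s<p<s/(1-s)$, then:

- (a) for some data $u_0$ the boundary condition is never lost;
- (b) for each $T>0$ there is $M_T$ such that $\int_\Omega u_0\varphi\ge M_T$ implies $u(\cdot,T)>0$ on all of $\partial\Omega$;
- (c) every solution recovers the boundary condition: $u\le Cd^s$ for all large $t$.

**(III)** If $p>2s$ and $p\ge s/(1-s)$, then $u>0$ on all of $\partial\Omega\times(0,\infty)$.

Part (I) is essentially known, and (II)(a) is in the spirit of [8, 12]. Parts (II)(b) and (III) answer the two questions of [12]. Range (III) has no counterpart for $s=1$. For $s\le1/2$, range (II) is empty.

**Theorem 2 (size of the loss).** In range (III) let $p>1$, and put $\nu=p(1-s)-s\ge0$. Then $\|u(t)\|_\infty\asymp e^{-\lambda_1t}$. For large $t$, uniformly in $z\in\partial\Omega$,

$$u(z,t)\asymp \exp\Big(-\frac{p-2s}{\nu}\,\lambda_1t\Big)\quad\text{if }\nu>0,\qquad\quad \log\frac1{u(z,t)}\asymp e^{(p-1)\lambda_1t}\quad\text{if }\nu=0 .$$

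The implied constants may depend on $u_0$.

The next result closes the gap in [1], including the endpoint. It also applies to stationary supersolutions.

**Theorem 3 (weak solutions).** In range (III) let $p\ge1$. Suppose that $0\le u\in L^1(0,T;W^{1,1}_0(\Omega))$, extended by zero, has $Du\in L^p_{\rm loc}(\Omega\times(0,T))$ and satisfies $u_t+Lu\ge|Du|^p$ in $\mathcal D'(\Omega\times(0,T))$. Then $u\equiv0$.

To describe range (II), recall the classical identity $L(x_N)_+^\alpha=\kappa(\alpha)x_N^{\alpha-2s}$ for $x_N>0$ and $0<\alpha<2s$, where

$$\kappa(\alpha)=\pi^{-1}\Gamma(1+\alpha)\Gamma(2s-\alpha)\sin\pi(s-\alpha).$$

In range (II) we have $p>2s>1$. Set

$$\beta=\frac{p-2s}{p-1}\in(0,s),\qquad c_*=\Big(\frac{\kappa(\beta)}{\beta^p}\Big)^{1/(p-1)},\qquad U(r)=c_*r_+^\beta .$$

Since $(\beta-1)p=\beta-2s$, we have $LU=(U')^p$ on $(0,\infty)$, and the equation is invariant under $u\mapsto r^{-\beta}u(rx,r^{2s}t)$.

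**Theorem 4 (Liouville theorem).** In range (II), let $0\le v\in C(\mathbb R^N)$ satisfy $\int v\,(1+|x|)^{-N-2s}dx<\infty$. Suppose that $v=0$ in $\{x_N\le0\}$ and that $Lv=|Dv|^p$ in $\{x_N>0\}$ in the viscosity sense. Then $v=V(x_N)$, where $V$ and $U-V$ are nondecreasing. Moreover, either $V=U$, or $V(r)=o(r^\beta)$ as $r\downarrow0$.

Call $(z,t)\in\partial\Omega\times(0,\infty)$ *regular* if $u\le Cd^s$ in a neighbourhood of it. Call it *singular* if, with $n_z$ the inner unit normal,

$$r^{-\beta}u(z+ry,t)\longrightarrow c_*(y\cdot n_z)_+^\beta\quad\text{locally uniformly in $y$ as }r\downarrow0 .$$

**Theorem 5 (universal profile and sharp threshold).** In range (II), let $u_0\in C^\eta(\overline\Omega)$ with $\eta>\beta$.

1. If $t>0$ and $u(\cdot,t)$ vanishes on a neighbourhood of $z$ in $\partial\Omega$, then $(z,t)$ is regular or singular.
2. The non-regular points form a compact subset of $\partial\Omega\times(0,\infty)$. If this set is nonempty, its earliest points are singular.
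3. Let $u^\lambda$ be the solution with data $\lambda u_0$, $\lambda>0$. There is $\lambda^*\in(0,\infty)$ such that:
   - for $\lambda<\lambda^*$, all boundary points are regular;
   - for $\lambda=\lambda^*$, there is a singular point, but the boundary condition is never lost;
   - for $\lambda>\lambda^*$, the boundary condition is lost.

Our main tool is to compare a barrier with its *tangent power* at the contact point. This reduces the nonlocal inequality to a first-order differential inequality. The passage from Theorem 4 to Theorem 5 follows the strategy of [10]. The Liouville theorem in [10] relies on Bernstein gradient estimates, whose nonlocal analogue is listed as open in [5]. We use instead a two-point argument that needs only Hölder continuity.

## 2. Preliminaries

### 2.1 Contact points

Write $\mathcal H[W]=W_t+LW-|DW|^p$. For test functions, "smooth" means $C^2$ in $x$ and $C^1$ in $t$.

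We use standard facts about viscosity solutions (see [4, 6]). Contact is needed only for earlier times. At a contact point, $Lu$ is defined as an extended real number and the viscosity inequality holds with $Lu$ itself. Solutions are stable under locally uniform convergence with dominated tails.

Suppose a smooth function touches a solution from above, relative to $\overline\Omega$, at a boundary point where $u>0$. Then $Lu=+\infty$ there, because $u=0$ outside $\overline\Omega$. This contradicts the subsolution inequality. We therefore have the following two rules, with extrema taken over $\mathbb R^N\times[t_0,t]$ and $t_0<t$.

**(T−)** If $u$ is a supersolution near $(x,t)$, $u-W$ has a minimum at $(x,t)$, and $W$ is smooth nearby, then $\mathcal H[W](x,t)\ge0$.

**(T+)** Let $u$ be a solution and $W\ge0$. If $u-W$ has a positive maximum at $(x,t)$, and the restriction of $W$ to $\overline\Omega$ is smooth nearby, then $x\in\Omega$ and $\mathcal H[W](x,t)\le0$.

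Adding $\pm\epsilon(t-t_0)$ shows that non-strict inequalities suffice for barriers. For example, $L\mathbf 1_{\overline\Omega}\ge cd^{-2s}\ge\mu_0>0$ in $\Omega$, so (T+) gives

$$\|u(t)\|_\infty\le e^{-\mu_0t}\|u_0\|_\infty. \tag{2.1}$$

Splitting the integral at radius $r/2$ gives, for $0<\gamma<\min\{1,2s\}$,

$$[g]_{C^\gamma(\mathbb R^N)}\le A,\quad |D^2g|\le Ar^{\gamma-2}\text{ in }B_{r/2}(x)\quad\Longrightarrow\quad|Lg(x)|\le CAr^{\gamma-2s}. \tag{2.2}$$

We write $j_\delta$ for a standard mollifier supported in $B_\delta$.

### 2.2 Tangent powers

The function $\kappa$ is concave, by its integral representation. It is positive on $(0,s)$, negative on $(s,2s)$, and $\kappa_0:=-\kappa'(s)>0$. In particular,

$$\kappa(\alpha)\le\kappa_0(s-\alpha). \tag{2.3}$$

Fix $\rho\in C^2(\mathbb R^N)$, a monotone truncation of the signed distance to $\partial\Omega$, with $\Omega=\{\rho>0\}$ and $|\rho|\le1/2$. Put

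$$\sigma=s/8,\qquad\bar\alpha=\min\{1,s+\sigma/2\}.$$

Estimates for powers of the distance are standard [8, 13]. We need one that is uniform in the exponent.

**Lemma 6.** There are $\bar r\in(0,1/8)$ and $C_0$ such that $\rho$ is the signed distance on $\{|\rho|\le4\bar r\}$ and the following holds. If $|\delta|\le\bar r$, $0<\alpha\le\bar\alpha$ and $0<r:=\rho(x)+\delta\le2\bar r$, then

$$\big|r^{2s-\alpha}L(\rho+\delta)_+^\alpha(x)-\kappa(\alpha)\big|\le C_0r^\sigma .$$

*Proof.* Let $h(y)=(\rho(x+ry)+\delta)/r$ and $\ell(y)=1+D\rho(x)\cdot y$. Then $|h-\ell|\le Cr|y|^2$ and $|h|,|\ell|\le1+C|y|$. It suffices to bound the integral of $E=|h_+^\alpha-\ell_+^\alpha|$ against $|y|^{-N-2s}dy$. For small $\bar r$ we use four regions.

- On $|y|\le1/4$ we have $E\le Cr|y|^2$.
- On $1/4\le|y|\le r^{-1/4}$ with $|\ell|\ge r^{1/4}$, the mean value theorem gives $E\le Cr^{1/4}$.
- On $1/4\le|y|\le r^{-1/4}$ with $|\ell|<r^{1/4}$, we have $E\le1$. This region has weighted measure at most $Cr^{1/4}$.
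- On $|y|\ge r^{-1/4}$ we have $E\le C|y|^{3s/2}$, which contributes $Cr^{s/8}$. ∎

A *profile* is a positive $f\in C^1(0,\infty)$ with $f'>0$, extended by zero to $(-\infty,0]$. Define its *index* $\alpha_f$, its *tangent power* $P_r$, and a quantity $Q_f$ by

$$\alpha_f(r)=\frac{rf'(r)}{f(r)},\qquad P_r(\xi)=f(r)\Big(\frac{\xi_+}r\Big)^{\alpha_f(r)},\qquad Q_f(r)=\alpha_f(r)^pf(r)^{p-1}r^{2s-p}.$$

A profile is determined by its index and one value. If $\alpha_f$ is nondecreasing, then $\log f$ is convex in $\log r$, so $f\ge P_r$ on $\mathbb R$. If $\alpha_f$ is nonincreasing, then $f\le P_r$.

Hence, at a contact point, we may replace $f$ by its tangent power: in (T−) if the index is nondecreasing, and in (T+) if it is nonincreasing. Under the conditions of Lemma 6, $P=P_r(\rho+\delta)$ satisfies

$$\Big|\frac{r^{2s}}{f(r)}LP(x)-\kappa(\alpha_f(r))\Big|\le C_0r^\sigma,\qquad \frac{r^{2s}}{f(r)}|DP(x)|^p=Q_f(r). \tag{2.4}$$

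Our lower barriers will have $f(0+)>0$, so we need continuous approximations. Suppose that $p>2s$, $\alpha_f$ is nondecreasing, and $\alpha_f(0+)=0$. Let $f_\epsilon=f$ on $[\epsilon,\infty)$ and $f_\epsilon=P_\epsilon$ on $(-\infty,\epsilon]$. This profile is continuous on $\mathbb R$ and has nondecreasing index. For small $\epsilon$ and $0<r\le\epsilon$,

$$\alpha_{f_\epsilon}(r)=\alpha_f(\epsilon),\qquad Q_{f_\epsilon}(r)=Q_f(\epsilon)\,(r/\epsilon)^{(p-1)\alpha_f(\epsilon)-(p-2s)}\ge Q_f(\epsilon). \tag{2.5}$$

### 2.3 Interior positivity

The next argument is due to Silvestre [14].

**Lemma 7.** Let $D$ be bounded and open, and let $K\subset D$ be compact. There are $k,\Lambda>0$ with the following property. Let $u\ge0$ on $\mathbb R^N\times[t_0,t_1]$ be continuous on $\overline D\times[t_0,t_1]$ and a supersolution in $D\times(t_0,t_1]$. Then on $K$,

$$u(\cdot,t)\ge b(t):=k\int_{t_0}^te^{-\Lambda(t-\tau)}M(\tau)\,d\tau,\qquad M(\tau)=\int_Du(y,\tau)\,dy.$$

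*Proof.* Take $\psi\in C_c^\infty(D)$ with $0\le\psi\le1$ and $\psi=1$ on $K$. Let $2k=C_{N,s}(\operatorname{diam}D)^{-N-2s}$. At zeros of $\psi$ in $\overline D$ we have $L\psi\le-2k\int\psi$. By compactness, $L\psi+k\int\psi\le\Lambda\psi$ on $\overline D$ for some $\Lambda>0$.

Suppose $w=u-b\psi+\epsilon(t-t_0)$ has a negative minimum. There $Lw\le-k\int_Dw\le-kM+kb\int\psi$. The supersolution inequality gives the contradiction

$$0\le b'\psi-\epsilon+bL\psi+Lw\le kM(\psi-1)-\epsilon<0 .\qquad∎$$

We use two facts from the linear theory [9, 13]. First, $\varphi\in C^s(\mathbb R^N)\cap C^\infty(\Omega)$ and $\varphi>0$ in $\Omega$. Second, the solution $S_tu_0$ of the linear Dirichlet problem $w_t+Lw=0$ is continuous on $\mathbb R^N\times[0,\infty)$ and classical in $\Omega\times(0,\infty)$.

By (T−), $u\ge S_tu_0$, so $\int_\Omega u(t)\ge e^{-\lambda_1t}\int_\Omega u_0\varphi$. Lemma 7 now gives, for compact $K\subset\Omega$ and $\tau>0$,

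$$u\ge c_{K,\tau}\,e^{-\lambda_1t}\int_\Omega u_0\varphi\qquad\text{on }K\times[\tau,\infty). \tag{2.6}$$

## 3. Ranges (I) and (III)

*Proof of Theorem 1(I).* Suppose $u(z,T)=J>0$ for some $z\in\partial\Omega$, and put $\epsilon=J/(2+2T)$. Let $(x,t)$ maximize $u-\epsilon t-\epsilon\rho/\delta$ over $\{0\le\rho\le\delta\}\times[0,T]$. Then $u(x,t)\ge J/2$, so $t>0$ for small $\delta$. Comparing $x$ with its nearest boundary point and using uniform continuity, we get $\rho(x)/\delta\to0$ as $\delta\to0$. By §2.1, $x\notin\partial\Omega$.

In $B_{\delta/2}(x)$, the function $u(x,t)+\epsilon(\rho-\rho(x))/\delta$ lies above $u(\cdot,t)$ and is at least $J/4$. Since $u=0$ outside $\overline\Omega$, the subsolution inequality gives

$$cJ\rho(x)^{-2s}-C\delta^{-2s}\le Lu(x,t)\le(\epsilon/\delta)^p\le C\delta^{-2s}.$$

This contradicts $\rho(x)/\delta\to0$. ∎

Range (III) rests on a lower bound that does not degenerate at the boundary.

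**Proposition 8.** Assume $p>2s$ and $\nu=p(1-s)-s\ge0$. For each $\tau>0$ there are $r_0\in(0,\bar r]$ and $F:(0,\infty)\to(0,\infty)$ with the following property. Let $u\ge0$ on $\mathbb R^N\times[t_1-\tau,t_1]$ be a continuous supersolution in $\Omega\times(t_1-\tau,t_1]$. If $u\ge m$ on $\{\rho\ge r_0\}\times[t_1-\tau,t_1]$, then

$$u(\cdot,t_1)\ge F(m)\quad\text{in }\Omega .$$

The same $r_0$ and $F$ work with $\rho,\Omega$ replaced by $\rho-\delta,\{\rho>\delta\}$, for $0\le\delta\le\bar r$. If $p>1$ and $m$ is small, then

$$F(m)\ge c\,m^{(p-2s)/\nu}\quad(\nu>0),\qquad F(m)\ge\exp(-Cm^{1-p})\quad(\nu=0). \tag{3.1}$$

*Proof.* Let $C_1=(C_0+2)/\kappa_0$. Choose $r_0\le\bar r$ with $C_1r_0^\sigma\le\bar\alpha-s$ and $r_0^{2s-\sigma}\le\tau$. Put $a=mr_0$.

*Step 1: an ordinary differential equation.* For $G>0$ let $A(G)\in(0,s)$ be the unique root of

$$\kappa_0(s-A)=e^{-|p-1|}A^pG .$$

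The function $A$ is smooth and decreasing, and $A(G)\le CG^{-1/p}$. On $(0,r_0]$ solve

$$rg'=A(G)\,g,\qquad G=g^{p-1}r^{2s-p},\qquad g(r_0)=a .$$

Since $0<A<s$, there is a positive solution on the whole interval. We have

$$-\frac{rG'}G=B(G):=p-2s-(p-1)A=\Big(1-\frac As\Big)(p-2s)+\frac As\,\nu>0 .$$

This is where the two conditions on $p$ enter. It follows that $G$ increases to $\infty$ as $r\downarrow0$. Since $B\to p-2s$ as $G\to\infty$,

$$\log\frac a{g(0+)}=\int_{G(r_0)}^\infty\frac{A(G)}{B(G)}\,\frac{dG}G<\infty . \tag{3.2}$$

Define $F(m)=g(0+)/e$.

Let $p>1$. Then $G(r_0)\asymp m^{p-1}$ and $B=\nu+(p-1)(s-A)$. If $\nu>0$, then $A/B\le s/\nu$, and $1+s(p-1)/\nu=(p-2s)/\nu$. If $\nu=0$, then $B\ge cG$ for $G\le1$. In both cases (3.2) gives (3.1).

*Step 2: the profile.* Let $f(r_0)=a$. Give $f$ the index $A(G(r))+C_1r^\sigma$ on $(0,r_0]$, extended as a constant beyond $r_0$. This index is nondecreasing, is at most $\bar\alpha$, and tends to $0$ at $0$. Since $C_1r_0^\sigma/\sigma\le1$, we have $g/e\le f\le g$ on $(0,r_0]$. By (2.3),

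$$\kappa(\alpha_f)+(C_0+2)r^\sigma\le\kappa_0(s-A)=e^{-|p-1|}A^pG\le Q_f\quad\text{on }(0,r_0].$$

By (2.5), the inequality between the outer terms also holds for $f_\epsilon$.

*Step 3: comparison.* Let $W=f_\epsilon(\rho)-a(t_1-t)/\tau$. Then $W\le0$ outside $\Omega$, and also on $\{\rho\le r_0\}$ at time $t_1-\tau$. On $\{\rho\ge r_0\}$ we have $W\le a\rho/r_0\le m$.

If $u-W$ is negative somewhere, it therefore has a negative minimum at a point with $t>t_1-\tau$ and $0<r=\rho(x)<r_0$. By (T−), (2.4) and Step 2,

$$0\le a/\tau-2f_\epsilon(r)r^{\sigma-2s}.$$

But $f_\epsilon(r)r^{\sigma-2s}$ is nonincreasing, because $\bar\alpha+\sigma\le2s$. It is thus at least $ar_0^{\sigma-2s}\ge a/\tau$, a contradiction.

Letting $\epsilon\to0$ gives $u(\cdot,t_1)\ge f(\rho)\ge F(m)$ in $\Omega$. Lemma 6 is uniform in $\delta$, so the same proof applies to $\rho-\delta$. ∎

Theorem 1(III) and all the lower bounds on $u$ in Theorem 2 follow from (2.6) and Proposition 8.

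*Proof of Theorem 3.* Suppose $u\not\equiv0$. Choose $0<t_0<t_1<t_1+2\tau<T$ and an open set $D\Subset\Omega$ with $\int_{t_0}^{t_1}\int_Du>0$. Take $r_0$ from Proposition 8, and enlarge $D$ to contain $\{\rho\ge r_0\}$.

Let $u_\delta$ be the space-time mollification of $u$ at radius $\delta$. By Jensen's inequality, it is a smooth nonnegative supersolution in $\{\rho>\delta\}\times(\delta,T-\delta)$. Lemma 7 gives $u_\delta\ge m>0$ on $\{\rho\ge r_0\}\times[t_1,t_1+2\tau]$, with $m$ independent of small $\delta$.

Apply Proposition 8 with $\rho-\delta$ and let $\delta\to0$. We get $u\ge F(m)$ a.e. in $\Omega\times(t_1+\tau,t_1+2\tau)$. This is incompatible with zero trace. ∎

## 4. The upper bounds in Theorem 2

**Step 1: $\|u(t)\|_\infty\le Ce^{-\lambda_1t}$.** Let $\delta=\delta(t)=e^{-\epsilon t}$, where $0<\epsilon\le1$ and $\epsilon(s+(1-s)p)\le(p-1)\lambda_1$. Put $\varphi_\delta=\varphi*j_\delta$ and $w=\varphi_\delta+K\delta^s\mathbf 1_{\overline\Omega}$.

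The function $L\varphi_\delta-\lambda_1\varphi_\delta$ vanishes where $d>\delta$. Elsewhere in $\Omega$ it is at least $-C\delta^{-s}\ge-C\delta^sd^{-2s}$, by (2.2). Fix $K\ge1$ so large that $w\ge\varphi$ and $Lw\ge\lambda_1\varphi_\delta+\delta^sd^{-2s}$ in $\Omega$. Since $|w_t|\le C\delta^s$,

$$w_t+Lw-\lambda_1w\ge\delta^s(d^{-2s}-C)\ge\delta^s(1-C'w).$$

The last inequality holds because $\varphi$ is bounded below on $\{d^{-2s}\le C+1\}$.

Set $a(t)=a_0\exp\big(-\lambda_1t+C'\int_0^t\delta^s\big)\asymp a_0e^{-\lambda_1t}$. As $|Dw|\le C\delta^{s-1}$,

$$\mathcal H[aw]\ge a\delta^s-Ca^p\delta^{(s-1)p}.$$

For small $a_0$ this is nonnegative, by the choice of $\epsilon$. By (2.1), $u(\cdot,T_0)\le a_0$ for some $T_0$. Then (T+) gives $u(\cdot,T_0+t)\le aw$.

**Step 2: the trace.** Suppose $u\le m$ for $t\in[t_1-1,t_1]$, with $m$ small. For $\alpha\in[s/2,s)$ and $0<\delta\le r_0$, put

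$$r=(\rho+\delta)_+,\qquad \Phi=r^s-\tfrac12r^{\bar\alpha}+\delta^{s-\alpha}r^\alpha .$$

In $\{0<\rho<r_0\}$ we have $r\ge\delta$, and Lemma 6 gives

$$L\Phi\ge\tfrac12|\kappa(\bar\alpha)|\,r^{\bar\alpha-2s}-3C_0r^{\sigma-s}+\kappa(\alpha)(\delta/r)^{s-\alpha}r^{-s}.$$

Since $\bar\alpha-2s<\sigma-s<0$, we can fix $r_0\le\bar r$, independent of $\alpha$ and $\delta$, so that the first two terms sum to at least $1$. Also $|D\Phi|^p\le3^pr^{-s-\nu}$ in this region.

Let $a=2mr_0^{-s}$ and $W=a\Phi+m(t_1-t)$. Then $W\ge m$ on $\{\rho\ge r_0\}$ and at time $t_1-1$. Moreover, $\mathcal H[W]\ge0$ in $\{0<\rho<r_0\}$ provided that

$$3^pa^{p-1}r^{-\nu}\le\kappa(\alpha)(\delta/r)^{s-\alpha}\quad\text{for }\delta\le r\le1. \tag{4.1}$$

In that case (T+) gives $u(\cdot,t_1)\le2a\delta^s$ on $\partial\Omega$.

If $\nu>0$, fix $\alpha$ with $s-\alpha\le\nu$ and define $\delta$ by $\kappa(\alpha)\delta^\nu=3^pa^{p-1}$. Then (4.1) holds, and the trace is at most $Cm^{(p-2s)/\nu}$.

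If $\nu=0$, choose $\alpha$ near $s$ with $\kappa(\alpha)=e\,3^pa^{p-1}$, and let $\delta=e^{-1/(s-\alpha)}$. Then (4.1) holds and $s-\alpha\asymp m^{p-1}$. The trace is at most $\exp(-cm^{1-p})$.

Taking $m=Ce^{-\lambda_1t_1}$ completes the proof of Theorem 2. ∎

## 5. Two criteria in range (II)

From now on, $2s<p<s/(1-s)$. The first criterion forces loss from a large value at a single point. Its barrier is related to those used for Hölder estimates in [3, 7].

**Lemma 9.** There is $M_0=M_0(N,s,p)$ with the following property. Let $u$ be nonnegative on all of $\mathbb R^N$ and a continuous supersolution in $B_R(x_0)\times(t_0-R^{2s},t_0]$. If $u(x_0,t)\ge M_0R^\beta$ for all $t\in[t_0-R^{2s},t_0]$, then $u(\cdot,t_0)\ge M_0R^\beta/e$ in $B_R(x_0)$.

*Proof.* By scaling, take $R=1$ and $x_0=0$. Let $\varrho(y)=(1-|y|^\beta)_+$. Uniformly in $\alpha\in(0,1]$,

$$L\varrho^\alpha\le C\varrho^{\alpha-2s}|y|^{\beta-2s}\quad\text{for }0<|y|<1. \tag{5.1}$$

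For $|y|\ge1/2$, this follows from Taylor's formula in $B_{(1-|y|)/2}(y)$ and from $\varrho^\alpha\ge0$ outside that ball. For $|y|\le1/2$, use Taylor's formula in $B_{|y|/2}(y)$. Outside that ball use $\varrho^\alpha(y)-\varrho^\alpha(y')\le|y'|^\beta\le(3|y'-y|)^\beta$.

Let $\theta=1-2s/p$ and $f(r)=M_0\exp(r^\theta-1)$. The index of $f$ is $\theta r^\theta$, and $Q_f\ge\theta^p(M_0/e)^{p-1}$. By (2.5), $Q_{f_\epsilon}$ has the same lower bound.

The function $W=f_\epsilon(\varrho)-M_0(t_0-t)$ lies below $u$ at $y=0$, outside $B_1$, and at time $t_0-1$. At a negative minimum of $u-W$, we apply (T−) and (5.1) to the tangent power and obtain

$$0\le M_0+f_\epsilon(\varrho)\varrho^{-2s}|y|^{\beta-2s}\big[C-(\beta\theta)^p(M_0/e)^{p-1}\big].$$

On $(0,1]$ we have $f_\epsilon(r)\ge M_0r^\theta\ge M_0r^{2s}$. So the right side is negative when $M_0$ is large. Hence $u\ge W$, and we let $\epsilon\to0$. ∎

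The second criterion gives regularity from smallness at one scale.

**Lemma 10.** There are $\varepsilon_0,R_0,C>0$, depending only on $N,s,p,\Omega$, with the following property. Let $z\in\partial\Omega$, $0<R\le R_0$ and $t_1\ge R^{2s}$. Suppose that a solution satisfies

$$u(x,t)\le\varepsilon_0R^\beta\big(1+|x-z|/R\big)\quad\text{for all }x \tag{5.2}$$

and all $t\in[t_1-R^{2s},t_1]$. Then $u(\cdot,t_1)\le CR^{\beta-s}d^s$ in $B_R(z)$.

*Proof.* Let $\theta=\min\{\sigma,(p-1)(s-\beta)\}$. Let $f$ be the profile with $f(R)=bR^\beta$ and nonincreasing index $s-\frac s2\min\{1,r/R\}^\theta$. For $r=R\xi\le2R$,

$$f(r)\asymp bR^\beta\xi^s,\qquad\kappa(\alpha_f(r))\ge c\,\xi^\theta,\qquad C_0r^\sigma+2^pQ_f(r)\le C(R_0^\sigma+b^{p-1})\xi^\theta .$$

Fix $b$ and $R_0\le\bar r$ small. By (2.4) and $\theta\le s$, the tangent powers satisfy, at their contact points,

$$LP-2^p|DP|^p\ge c'R^{\beta-2s}.$$

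Take a smooth $\chi\ge0$ with $\chi=0$ in $B_1$ and $\chi(y)=|y|$ for $|y|\ge2$. Since $2s>1$, $L\chi$ is bounded. Put

$$E=3\varepsilon_0R^\beta\Big[\chi\Big(\frac{x-z}R\Big)+\frac{t_1-t}{R^{2s}}\Big].$$

Choose $\varepsilon_0\le b/3$ so small that $|E_t|+|LE|+2^p|DE|^p<c'R^{\beta-2s}$.

For $0<\delta\le R$ let $W=f(\rho+\delta)+E$. By (5.2), $u\le W$ whenever $|x-z|\ge2R$, or $\rho\ge R$, or $t=t_1-R^{2s}$. At any other point, a positive maximum of $u-W$ would contradict (T+), since $\mathcal H[P+E]>0$. Thus $u\le W$. Let $\delta\to0$. ∎

*Proof of Theorem 1(II).* For (b), take $R$ smaller than the interior ball radius of $\Omega$, with $R^{2s}\le T/2$. If $\int u_0\varphi$ is large, (2.6) gives $u\ge M_0R^\beta$ on $\{d\ge R\}\times[T/2,T]$. Apply Lemma 9 in the interior tangent ball at each boundary point.

Part (c) follows from (2.1) and Lemma 10 with $R=R_0$. Part (a) is contained in Theorem 5, which is proved in §7. ∎

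## 6. Proof of the Liouville theorem

Write $n=(0,\dots,0,1)$ and $U(x)=U(x_N)$. Let $\mathcal S$ be the set of functions satisfying the hypotheses of Theorem 4.

Every $v\in\mathcal S$ satisfies $v\le M_0(x_N)_+^\beta$. Otherwise Lemma 9 would contradict $v=0$ on $\{x_N=0\}$.

For a large $M=M(N,s,p)\ge M_0$, the function $y\mapsto v(x)-M|y-x|^\beta$ is a strict subsolution away from $x$, by (2.2). It lies below $v$ at $x$, on $\{y_N\le0\}$, and near infinity. So (T−) gives

$$[v]_{C^\beta(\mathbb R^N)}\le M .$$

Thus $\mathcal S$ is compact under locally uniform convergence. It is also invariant under $v\mapsto r^{-\beta}v(r\,\cdot)$.

**Lemma 11.** Let $v\in\mathcal S$, $\zeta=v-\mu U$, and let $e$ be a unit vector. Assume one of the following:

- **(A)** $\mu=0$ and $e\cdot n\le0$;
- **(B)** $\mu\ge1$, $\zeta\le0$, $e=n$, and $v$ depends only on $x_N$.

Then $\zeta$ is nonincreasing in the direction $e$.

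*Proof.* Let

$$\omega(h)=\sup\{\zeta(y+\tau e)-\zeta(y):y\in\mathbb R^N,\ 0\le\tau\le h\}.$$

Then $0\le\omega(h)\le Ch^\beta$. We prove that $\omega(2h)\ge2\omega(h)$. Since $\beta<1$, iteration then forces $\omega\equiv0$.

Fix $h$ with $\omega:=\omega(h)>0$. Let $\Pi(w)=\operatorname{dist}(w,[0,h]e)^2$ and $\chi(x)=(1+|x|^2)^{1/2}$. Both $D\chi$ and $L\chi$ are bounded. Consider

$$\Psi(x,y)=\zeta(x)-\zeta(y)-\Pi(x-y)/\epsilon-\delta\chi(x).$$

We fix a small $\epsilon$, and write $o(1)$ for quantities that vanish as $\delta\to0$.

Since $\zeta(x)-\zeta(y)\le\omega+C\,\Pi(x-y)^{\beta/2}$, the function $\Psi$ attains its maximum at some $(x,y)$. The maximum is at least $\omega-o(1)$. Therefore

$$\zeta(x)-\zeta(y)\ge\omega-o(1),\qquad\Pi(x-y)\le C\epsilon . \tag{6.1}$$

The vector $q=D\Pi(x-y)/\epsilon$ stays bounded as $\delta\to0$.

*Both points lie in the open half-space.* In case (A), $v(x)\ge\omega/2$ gives $x_N\ge c>0$, with $c$ independent of $\epsilon$ and $\delta$. Then $y_N\ge x_N-C\sqrt\epsilon>0$.

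In case (B), $\zeta(y)<0$ gives $y_N>0$. Hölder continuity gives $|x_N-y_N|\ge c$, while $x_N-y_N\ge-C\sqrt\epsilon$. Hence $x_N>y_N$. Maximality in the tangential components of $y$ shows that $x-y$ is parallel to $n$. So $q=kn$ with $k\ge0$.

*The viscosity inequalities.* We have $\Pi(w+w')\le\Pi(w)+D\Pi(w)\cdot w'+|w'|^2$. Hence smooth functions touch $v$ from above at $x$ and from below at $y$, and

$$Lv(x)\le|\mu DU(x)+q|^p+o(1),\qquad Lv(y)\ge|\mu DU(y)+q|^p .$$

It follows that

$$L\zeta(x)-L\zeta(y)\le o(1). \tag{6.2}$$

In case (A) this is immediate. In case (B) we use $LU=(U')^p$, the inequality $U'(x_N)<U'(y_N)$, and the fact that $a\mapsto(\mu a+k)^p-\mu a^p$ is nondecreasing on $[0,\infty)$.

*Doubling the increment.* Let $E(w)=\Psi(x,y)-\Psi(x+w,y+w)\ge0$. By (6.2),

$$C_{N,s}\int E(w)|w|^{-N-2s}dw=L\zeta(x)-L\zeta(y)-\delta L\chi(x)\le o(1).$$

The functions $E$ are equicontinuous, so $E\to0$ locally uniformly as $\delta\to0$. Evaluating at the bounded point $w=x-y$ gives

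$$\zeta(2x-y)-\zeta(y)=2\big(\zeta(x)-\zeta(y)\big)+o(1)\ge2\omega-o(1).$$

By (6.1), the left side is at most $\omega(2h)+C\epsilon^{\beta/2}$. Let $\delta\to0$ and then $\epsilon\to0$. ∎

*Proof of Theorem 4.* By case (A), $v=V(x_N)$ with $V$ nondecreasing.

Suppose $\mu:=\sup_{r>0}V/U>1$. By scaling and compactness, some element of $\mathcal S$ satisfies $\tilde V\le\mu U$ with equality at $r=1$. By case (B), $\zeta=\tilde V-\mu U$ is nonincreasing. So $\zeta$ vanishes on $(-\infty,1]$, and $L\zeta$ is bounded near $0$. But on $(0,1)$ the equation gives $L\zeta=(\mu^p-\mu)(U')^p$, which is unbounded. Hence $V\le U$. Case (B) with $\mu=1$ now shows that $U-V$ is nondecreasing.

Assume $V\ne U$. After scaling, $U-V\ge k>0$ on $[1,\infty)$. Let $g=\min\{U,U(2)\}+K\psi$, where $0\le\psi\in C_c^\infty(2,3)$ and $\psi\not\equiv0$. For large $K$ we have $Lg\le LU$ on $(0,1)$.

For small $\epsilon>0$, the function $W=U-\epsilon g$ lies above $V$ outside $(0,1)$. On $(0,1)$ it equals $(1-\epsilon)U$, and

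$$LW\ge(1-\epsilon)(U')^p>|W'|^p.$$

So $V-W$ has no positive maximum, and $V\le(1-\epsilon)U$ on $(0,1)$.

Thus $\ell:=\limsup_{r\downarrow0}V/U<1$. Rescaling along a sequence that realizes this limit gives an element of $\mathcal S$ that $\ell U$ touches from above at $r=1$. The subsolution inequality gives $\ell\le\ell^p$. Hence $\ell=0$. ∎

## 7. Proof of Theorem 5

We may assume $\beta<\eta<s$. We use the comparison principle [4, Theorem 3.2]: a bounded subsolution of (1.1) lies below a bounded supersolution, the boundary conditions being understood in the generalized sense.

Adding a positive constant on $\overline\Omega$ preserves supersolutions, and subtracting one preserves subsolutions. Multiplication by $\mu\in(0,1)$ preserves nonnegative supersolutions. For solutions $u,\tilde u$ with data $u_0,\tilde u_0$, it follows that

$$\|u(t)-\tilde u(t)\|_\infty\le\|u_0-\tilde u_0\|_\infty,\qquad\|u(t+h)-u(t)\|_\infty\le\|u(h)-u_0\|_\infty,\qquad u^{\mu\lambda}\le\mu u^\lambda. \tag{7.1}$$

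**Step 1: continuity in time.** For $\epsilon\le1$, the function $g=u_0*j_\epsilon$ satisfies $|g-u_0|\le C\epsilon^\eta$. By (2.2) and $\eta>\beta$, it also satisfies $|Lg|+|Dg|^p\le C\epsilon^{\eta-2s}$. Compare $u$ with $g\pm C(\epsilon^\eta+\epsilon^{\eta-2s}t)$ and take $\epsilon=h^{1/2s}$. This gives $\|u(h)-u_0\|_\infty\le Ch^{\eta/2s}$ for $h\le1$. By (7.1) and boundedness,

$$|u(x,t)-u(x,t')|\le C_2\min\big\{|t-t'|^{\eta/2s},\,|t-t'|^{\beta/2s}\big\}. \tag{7.2}$$

**Step 2: small and large times.** Let $R=t_1^{1/2s}$. For $t\le t_1$ and $z\in\partial\Omega$, (7.2) gives $u(x,t)\le CR^\eta(1+|x-z|/R)$. So (5.2) holds when $t_1$ is small. By (2.1), it holds with $R=R_0$ when $t_1$ is large.

By Lemma 10, there are $0<t_a<t_b<\infty$ such that all boundary points with $t\notin[t_a,t_b]$ are regular. These times can be chosen uniformly for data bounded in $C^\eta$.

**Step 3: a local Hölder bound.** Suppose $u(\cdot,t_0)=0$ on $\partial\Omega\cap B_{2R}(z)$, with $R^{2s}\le t_0$. Let $x\in\Omega\cap B_R(z)$. The boundary point nearest to $x$ lies in $B_{2R}(z)$. So Lemma 9 shows that $u(x,t)<M_0d(x)^\beta$ for some $t\in[t_0-d(x)^{2s},t_0]$. By (7.2),

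$$u(x,t_0)\le(M_0+C_2)\,d(x)^\beta .$$

On $\mathbb R^N\times[0,t_0]$ define

$$W(y,t)=u(x,t_0)-M|y-x|^\beta-C_2\big(|y-x|^{2s}+t_0-t\big)^{\beta/2s}.$$

For large $M$ we have $W\le u$ when $y=x$, when $y\notin\Omega$, and when $t=0$. For $y\ne x$, (2.2) and a direct computation give

$$W_t+LW\le C(M+C_2)|y-x|^{\beta-2s},\qquad|DW|^p\ge(M\beta)^p|y-x|^{\beta-2s}.$$

Hence $\mathcal H[W]<0$ for large $M$, and (T−) gives $W\le u$. Therefore

$$u(x,t_0)-u(y,t_0)\le C|x-y|^\beta\qquad\text{for }x\in B_R(z),\ y\in\mathbb R^N. \tag{7.3}$$

For $x\notin\Omega$ this inequality is trivial.

**Step 4: parts 1 and 2.** Let $v_r(y,\tau)=r^{-\beta}u(z+ry,t_0+r^{2s}\tau)$. By (7.3), the functions $v_r(\cdot,0)$ are uniformly $\beta$-Hölder on $B_{R/r}$. By (7.3), boundedness of $u$, and (7.2),

$$0\le v_r(y,0)\le C|y|^\beta,\qquad|v_r(y,\tau)-v_r(y,0)|\le C_2r^{\eta-\beta}|\tau|^{\eta/2s}\qquad(y\in\mathbb R^N). \tag{7.4}$$

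Thus the family is precompact as $r\to0$, and every limit is independent of $\tau$. Rotate so that $n_z=n$. By stability, every limit belongs to $\mathcal S$.

If $U$ is the only limit, then $(z,t_0)$ is singular. Otherwise, Theorem 4 provides a limit $V$ with $V(r)=o(r^\beta)$. The set of limits is closed and scale invariant, so it contains $0$.

Along a sequence $r\to0$ with limit $0$, (7.4) shows that eventually $v_r\le\varepsilon_0(1+|y|)$ on $\mathbb R^N\times[-2,2]$. By Lemma 10, $(z,t_0)$ is regular. This proves part 1.

The regular set is open, so its complement is compact by Step 2. At the first non-regular time, $u$ vanishes on $\partial\Omega$ by continuity. Part 2 now follows from part 1.

**Step 5: the threshold.** Let $I$ be the set of $\lambda>0$ such that $u^\lambda=0$ on $\partial\Omega\times[0,\infty)$. By (7.1), $I$ is closed in $(0,\infty)$, and $\lambda\in I$ implies $(0,\lambda]\subset I$. It is bounded, by Theorem 1(II)(b).

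The set $I$ contains all small $\lambda$. Indeed, Step 2 covers $t<t_a$, and Lemma 10 with $R=\min\{R_0,t_a^{1/2s}\}$ covers $t\ge t_a$. Hence $I=(0,\lambda^*]$ for some $\lambda^*\in(0,\infty)$.

Let $\lambda<\lambda^*$. Part 1 applied to $u^{\lambda^*}$, together with (7.1), gives

$$\limsup_{r\downarrow0}r^{-\beta}u^\lambda(z+rn_z,t)\le\frac\lambda{\lambda^*}\,c_*<c_*.$$

So $u^\lambda$ has no singular point. By part 1, all its boundary points are regular.

Finally, suppose that $u^{\lambda^*}$ has no singular point. Then all its boundary points are regular. Since $s>\beta$, each $(z,t)\in\partial\Omega\times[t_a,t_b]$ has a small radius $R$ for which (5.2) holds with $\varepsilon_0/2$ on the time interval $[t-2R^{2s},t+2R^{2s}]$.

Finitely many of the sets $B_R(z)\times(t-R^{2s},t+R^{2s})$ cover $\partial\Omega\times[t_a,t_b]$. By (7.1), the corresponding inequalities hold with $\varepsilon_0$ for $u^\lambda$ when $\lambda$ is slightly larger than $\lambda^*$. Lemma 10 and Step 2 then give $\lambda\in I$, a contradiction. ∎
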